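\documentclass[11pt,reqno]{amsart}
\usepackage[width=150mm,height=220mm,centering]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\per}{\sigma_{\rm per}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title[Local Smoothing Estimates on Waveguides]{Local Smoothing Estimates on Waveguides Using Two-Scale Bilinear Refined Decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35Q41, 42B37}
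\keywords{Schr\"odinger operator, local smoothing, waveguide, decoupling}

\begin{abstract}
We enlarge the range of $p$ in the local smoothing theorem of Sun and Tan for elliptic phases of order $a>1$ on $\T^m\times\R^n$. On the cylinder $\T\times\R$ we reach the sharp range for every order. For $n=1$ and $a\ge4$ we find the optimal regularity for the class, for all $m$ and $p\geq2$; it involves a new necessary condition caused by periodic refocusing. Using also the recent Kakeya maximal theorem, we improve the range for $a\le2$ whenever $n\ge2$, and obtain sharp estimates for $a=4$, $m\ge2n$. The main tool is a two-scale bilinear refined decoupling inequality.
\end{abstract}
\maketitle

\section{Introduction}

On a waveguide $\T^m\times\R^n$, a Schr\"odinger wave disperses in the Euclidean directions and keeps returning in the periodic ones. The nonlinear equation has been much studied in this geometry, see for instance \cite{IP,HP}, and Strichartz estimates are available from \cite{BD,Ba}. This paper is about the linear flow with $L^p$ data.

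Fix $m,n\ge1$ and $a>1$, and put $d=m+n$. A \emph{phase of order $a$} is a real function $\Phi\in C^1(\R^d)\cap C^\infty(\R^d\setminus\{0\})$ with $\nabla^2\Phi(\omega)\sim|\omega|^{a-2}I$ and $|D^\beta\Phi(\omega)|\lesssim|\omega|^{a-|\beta|}$ for $|\beta|\ge3$. The model is $|\omega|^a$. Set
\[
U_\Phi(t)f(x,y)=\sum_{k\in\Z^m}\int_{\R^n}\widehat f(k,\xi)\,e\big(k\cdot x+\xi\cdot y+t\Phi(k,\xi)\big)\,d\xi .
\]
The local smoothing problem asks for which $p$ and $s$
\begin{equation}\label{LS}
\|U_\Phi(t)f\|_{L^p(\T^m\times\R^n\times[0,1])}\lesssim\|f\|_{L^p_s(\T^m\times\R^n)} .
\end{equation}
Two indices will occur:
\[
\sigma(p)=(m+an)\Big(\frac12-\frac1p\Big)-\frac ap,\qquad
\per(p)=(m+n)\Big(\frac12-\frac1p\Big)-\frac2p .
\]

For $\Phi=|\omega|^2$, Chen, Guo, Shen and Yan \cite{CGSY} obtained \eqref{LS} for $s>\sigma(p)$ and $p\ge2+4/d$. Sun and Tan \cite{ST} treated all phases of order $a$ by the method of Wang and Wu \cite{WW}. They showed that $s\ge\max\{0,\sigma(p)\}$ is necessary, and that $s>\sigma(p)$ is sufficient for $p\ge2+4/q_{\rm ST}$, where
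\[
q_{\rm ST}=n+\frac n{2-u_n}+
\begin{cases}m,&a\le2,\\[2pt]
\dfrac{(4/a-u_n)_+}{2-u_n}\min\Big\{m,\dfrac{an}{2(a-2)}\Big\},&a>2.\end{cases}
\]
Here $u_1=1$, $u_2=2/3$, and $u_n=n/(4n+18)$ for $n\ge3$. They proved this range sharp when $n=1$ and $a\le2$.

Our main result is the following.

\begin{theorem}\label{main}
Let $\Phi$ be a phase of order $a$. Then \eqref{LS} holds for $2+4/q_0\le p<\infty$ and $s>\sigma(p)$, with $q_0$ defined as follows.
\begin{enumerate}
\item[(i)] If $1<a\le2$, then $q_0=m+2n-\dfrac{(n-1)^2}{3n-2}$.
\item[(ii)] If $a>2$ and $n=1$, then, with $m_a=a/(2a-4)$,
\[
q_0=\begin{cases}\min\big\{2+\frac{2m}a,\ \frac{m+m_a+3}2,\ 2+m_a\big\},&2<a<4,\\[3pt]
\min\big\{2+\frac{2m}a,\ 2+\frac2{a-2}\big\},&a\ge4.\end{cases}
\]
\item[(iii)] If $a>2$ and $n\ge2$, then, with $\ell=\frac{n(2n-1)}{3n-2}$ and $h_a=\min\{(2-\frac a2)_+,\frac{an}{4n-2}\}$,
\[
q_0=n+\ell+(2-h_a)\min\Big\{\frac m{a-h_a},\frac\ell{a-2}\Big\}.
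\]
\end{enumerate}
\end{theorem}

In several cases we can treat all $p$ at once.

\begin{theorem}\label{allp}
Let $\Phi$ be a phase of order $a>2$. Then \eqref{LS} holds for
\begin{equation}\label{sstar}
s>\max\{0,\sigma(p),\per(p)\}
\end{equation}
and all $2\le p<\infty$ in each of the following cases:
\[
\text{\rm(a) } n=1,\ a\ge4;\qquad \text{\rm(b) } n=1,\ 2<a<4,\ m\le m_a;\qquad\text{\rm(c) } a=4,\ m\ge2n .
\]
For $a\ge4$ and arbitrary $m,n$, the same holds for $2\le p\le2+4/(3n)$.
\end{theorem}

\begin{theorem}\label{sharp}
For all $m,n\ge1$ and $a>2$ there is a radial phase of order $a$ for which \eqref{LS} fails whenever $s<\per(p)$.
\end{theorem}

So \eqref{sstar} is optimal for the class, up to the endpoint. If $m\le an/(a-2)$, then $\per\le\max\{0,\sigma\}$, and \eqref{sstar} is optimal for every single phase. If $m>an/(a-2)$, Theorem \ref{sharp} shows that the necessary condition $p\ge2+2a/(m+an)$ of \cite{ST} is not sufficient for the class. Cases (a) and (b) with $m=1$ complete the picture on the cylinder.

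\begin{corollary}
On $\T\times\R$, for every phase of order $a>2$ and $2\le p<\infty$, \eqref{LS} holds if $s>\max\{0,\sigma(p)\}$ and fails if $s<\max\{0,\sigma(p)\}$.
\end{corollary}

One always has $q_0\ge q_{\rm ST}$. The inequality is strict in (i) for $n\ge2$, in all of (ii), and in (iii) at least for $a\ge8/3$. Some lower bounds for $p$ are compared below.
\[
\begin{array}{c|cccc}
(m,n,a)&(1,1,3)&(1,1,4)&(1,2,2)&(4,2,4)\\\hline
\text{Sun--Tan}&26/7&4&26/9&3\\
\text{this paper}&7/2&18/5&54/19&8/3\\
\text{necessary}&7/2&18/5&14/5&8/3
\end{array}
\]

The Euclidean theory has changed recently. Preprints of OpenAI prove the Kakeya maximal conjecture in $\R^3$ \cite{O1} and local smoothing for the wave equation in all dimensions \cite{O2}; see also \cite{Wa2}. The latter implies the restriction and Kakeya maximal conjectures, see \cite{T99}. \emph{For $n\ge2$ we use the Kakeya maximal estimate in $\R^{n+1}$ as a cited result.} For $n=1$ the only deep inputs are \cite{BD} and \cite{WW}.

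These advances have two immediate consequences on waveguides, with which (i) should be compared. First, inserting the Kakeya and hairbrush bounds of Section \ref{prelim} into the argument of \cite{ST} gives $m+2n-\frac{n(n-1)}{3n-2}$. This is smaller than $q_0$ for all $n\ge2$, and for $n=2$ it is just $q_{\rm ST}$. Second, for $\Phi=|\omega|^2$, the restriction theorem, the argument of Rogers \cite{R} and Bernstein's inequality in $x$ give $p\ge2+2/n$. Part (i) improves on this exactly when $m>(n-1)^2/(3n-2)$, which includes all $m$ if $n\le4$. We do not reach the necessary value $m+2n$ in (i) when $n\geq2$, and a gap remains in (ii) when $a<4$ and $m>m_a$.

The outer structure of the proof is the two-ends induction of \cite{WW}, with the local $L^2$ averages and the change of variables used in \cite{ST}, combined with a Bourgain--Guth reduction \cite{BG}. The gain comes from two changes to the refined decoupling theorem of Guth, Iosevich, Ou and Wang \cite{GIOW}, also found by Du and Zhang. First, after rescaling to period $L$, the periodic frequencies are fully separated at time scale $L^2$. We decouple in $d$ dimensions up to that scale and in $n$ dimensions beyond it. Second, for two transverse waves we decouple in only $d-1$ dimensions, and control the remaining direction by Fubini's theorem at every scale. This step draws on lower-dimensional decoupling \cite{G18} and on the multiscale scheme of \cite{G15}. Its exponent $2+4/(d+1)$ is that of Tao's bilinear theorem \cite{T03}, and a different bilinear refined decoupling inequality appears in \cite{DW}. We have not seen Lemma \ref{bil} elsewhere.

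Section \ref{prelim} states the results we quote, and Section \ref{red} reduces the problem to a broad estimate. Wave packets are introduced in Section \ref{wp} and decoupled in Section \ref{rd}. Sections \ref{pf} and \ref{ex} contain the proofs of the theorems, apart from the exponent calculations in Appendix \ref{app}.

\smallskip
\textbf{Notation.} We write $e(s)=e^{2\pi is}$, $z=(x,y)$ and $Z=(z,t)$. The exponents $p$ and $q$ are always related by $p=2+4/q$. The torus $\T_L^m=\R^m/L\Z^m$ carries its probability measure, and $\M=\T_L^m\times\R^n\times\R$. Functions on $\M$ are also viewed as periodic functions on $\R^{d+1}$. A number $R\ge2$ bounds all scales, and $A\lessapprox B$ means $A\le C_\eta R^\eta B$ for every $\eta>0$. Side lengths are rounded to powers of $2$, so that grids are nested.

\section{Preliminaries}\label{prelim}

\subsection{Decoupling Estimates}
\begin{proposition}[Bourgain--Demeter \cite{BD}]\label{BD}
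Let $j\ge1$, $p=2+4/j$ and $K\ge1$. Let $\omega_i\in\R^j$ be points with $|\omega_i|\le C$, at most $C$ of them in any $1/K$-ball. If $\widehat{F_i}$ is supported in $\{|\omega-\omega_i|\le C/K,\ |\omega_{j+1}-|\omega|^2|\le C/K^2\}$, then for every $\eta>0$
\[
\Big\|\sum F_i\Big\|_{L^p(\R^{j+1})}\lesssim_\eta K^\eta\Big(\sum\|F_i\|_p^2\Big)^{1/2}.
\]
\end{proposition}

We often use H\"older's inequality in the form
\begin{equation}\label{radon}
\Big(\sum A_i\Big)^{p/2}\Big(\sum W_i\Big)^{1-p/2}\le\sum A_i^{p/2}W_i^{1-p/2}\qquad(A_i\ge0,\ W_i>0,\ p\ge2).
\end{equation}

\subsection{Incidence Geometry Estimates}
Consider a finite family of $\delta$-tubes $\mathbf t$ of unit length in $\R^{n+1}$. It is \emph{$P$-parallel} if each $\delta$-cap of directions contains at most $P$ of them. A \emph{shading} assigns to each tube a union $Y(\mathbf t)$ of grid $\delta$-cubes meeting it. The shading is \emph{$\lambda$-dense} if $|Y(\mathbf t)|\gtrsim\lambda|\mathbf t|$. It is \emph{$(\ep_1,\ep_2)$-two-ends} if no $\delta^{\ep_1}$-ball contains more than the fraction $\delta^{\ep_2}$ of any $Y(\mathbf t)$. Define
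\[
\Gamma(r,\lambda)=\begin{cases}\lambda^{-1/2},&n=1,\\
\min\{\lambda^{-n},\ r^{(n-1)/4}\lambda^{-3/4},\ r^{n/4}\},&n\ge2.\end{cases}
\]

\begin{proposition}\label{geom}
Let $0<\ep_2<\ep_1<1$. Let $Y$ be a $\lambda$-dense, $(\ep_1,\ep_2)$-two-ends shading of a $P$-parallel family, and $E=\bigcup Y(\mathbf t)$. Outside a subset of $E$ of measure $\lesssim\delta^{\ep_1}|E|$,
\[
\sum_{\mathbf t}1_{Y(\mathbf t)}\lesssim\delta^{-C_n\ep_1}P\,\Gamma(\delta^{-2},\lambda).
\]
\end{proposition}

\begin{proof}
The hairbrush bound $\delta^{-(n-1)/2}\lambda^{-3/4}$ is due to Wang and Wu \cite{WW} for $n=2$, and to Gao, Wu and Xi \cite[Lemma 4.1]{GWX} in general. It is recorded in the present form in \cite[Section 2.2]{Wa1}.

For direction-separated families with $|Y(\mathbf t)|\sim\lambda|\mathbf t|$, the other three bounds are known in the form $\sum|Y(\mathbf t)|\lesssim\delta^{-C\ep_1}\Gamma'|E|$. With $\Gamma'=\lambda^{-1/2}$ and $n=1$ this is \cite[Theorem 2.1]{WW}. With $\Gamma'=\delta^{-n/2}$ it is the two-ends bush estimate of \cite[Section 3]{WW}. With $\Gamma'=\lambda^{-n}$ it follows by H\"older's inequality from the Kakeya maximal estimate \cite{O1,O2}, which states that
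\[
\Big\|\sum1_{\mathbf t}\Big\|_{(n+1)/n}\lesssim_\eta\delta^{-\eta}\Big(\sum|\mathbf t|\Big)^{n/(n+1)}
\]
for direction-separated tubes. Split the given family into $O(P\log(1/\delta))$ families of this kind, add the estimates, and apply Chebyshev's inequality.
\end{proof}

\section{Reductions}\label{red}

\subsection{Littlewood--Paley Decomposition}
Let $\mathcal P$ be the class of real $\Psi$ on $B^d(0,10d)$ such that $\Psi(0)=0$, $\nabla\Psi(0)=0$, $C_0^{-1}I\le\nabla^2\Psi\le C_0I$, and $|D^\beta\Psi|\le C_\beta$ for $|\beta|\ge3$. The constants are fixed in terms of $\Phi$, and implicit constants may depend on them. Write $U(t)=e(t\Psi(D))$, acting on $\T_L^m\times\R^n$.

Fix $q\ge n$. For $L,r\ge1$ and $r^{-1/2}\le\lambda\le1$ put
\begin{gather*}
\rho=\min\{r,L^2\},\qquad\kappa=\min\big\{1,\ \lambda\max\{1,\rho r^{-1/2}\}\big\},\qquad
\zeta=\Big(\min\Big\{q-d,\frac{q-d+1}2\Big\}\Big)_+,\\
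G(L,r,\lambda)=(L^2/\rho)^{m/2}\,\rho^{(d-q)_+/2}\,\kappa^{(q-n)/2}\,(\lambda/\kappa)^{\zeta},\\
\Lambda(L,T)=\sup_{1\le r\le T}\ \sup_{r^{-1/2}\le\lambda\le1}(T/r)^{n-q/2}\,\Gamma(r,\lambda)\,G(L,r,\lambda).
\end{gather*}
Clearly $T\Lambda^{2/q}$ is nondecreasing in $T$. Taking $\lambda=1$ and $r=1$ or $r=T$ gives
\begin{equation}\label{Lam1}
\Lambda\ge\max\{1,L^mT^{n-q/2}\}.
\end{equation}
Moreover, for $1\le K\le T^{1/2}$,
\begin{equation}\label{Lam2}
\Lambda(\max\{1,L/K\},T/K^2)\le\Lambda(L,T).
\end{equation}
To see this, match $(r,\lambda)$ on the left with $(K^2r,\lambda)$ on the right. Then $T/r$ is unchanged and $\Gamma$ does not decrease. If $L\ge K$, then $L^2/\rho$ is unchanged, $\rho$ and $\kappa$ do not decrease, and $(q-n)/2\ge\zeta$. If $L<K$, the value of $G$ on the left is $\lambda^{(q-n)/2}$, which is a lower bound for $G$ in all cases.

\begin{proposition}\label{resc}
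Let $1\le L,T\le R$, $\Psi\in\mathcal P$ and $\supp\widehat f\subset B(0,1)$. Then
\begin{equation}\label{mixed}
\frac1T\int_T^{2T}\|U(t)f\|_p^p\,dt\lessapprox\Lambda(L,T)^{2/q}\|f\|_2^2\|f\|_\infty^{p-2}.
\end{equation}
\end{proposition}

We record two elementary bounds, valid when $\supp\widehat f\subset B(0,2)$. For bounded $t$ the frequency-localized kernel of $U(t)$ is integrable, so $\|U(t)f\|_p\lesssim\|f\|_p$. For $|t|\le2T$, Plancherel's theorem shows that this kernel satisfies $\int|K_t|^2(1+|y|/T)^{2n}\lesssim L^m$. Hence
\begin{equation}\label{triv}
|U(t)f(x,y)|^2\lesssim L^m\int|f(x',y')|^2(1+|y-y'|/T)^{-2n}\,dx'dy'.
\end{equation}

\begin{lemma}\label{LP}
Assume Proposition \ref{resc}, and suppose that $\Lambda(L,L^a)\le L^E$ for all $L\geq1$. Then \eqref{LS} holds for $s>E/(q+2)$. If $E=(q+2)\sigma(p)$, it also holds for all $p_1>p$ and $s>\sigma(p_1)$.
\end{lemma}

\begin{proof}
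At low frequencies only finitely many $k$ occur. We may subtract the affine Taylor part of $\Phi$ at $0$. Then $|D^\beta(e(t\Phi)-1)|\lesssim|\omega|^{a-|\beta|}$ near $0$, so the low frequency kernel is integrable.

Cover each dyadic annulus by $O(1)$ balls $B(\omega_0,L)$ with $\omega_0\in\Z^m\times\R^n$ and $20dL\le|\omega_0|\lesssim L$. The phase
\[
\Psi(\omega)=L^{-a}\big(\Phi(\omega_0+L\omega)-\Phi(\omega_0)-L\nabla\Phi(\omega_0)\cdot\omega\big)
\]
lies in $\mathcal P$. After modulation, translation and dilation, $U_\Phi(t)$ on this ball becomes $U(L^at)$ on $\T^m_L\times\R^n$. Sum \eqref{mixed} over dyadic $T\le L^a$. With a smooth frequency cutoff, this is a restricted type $(p,p)$ bound with constant $\lessapprox L^{2E/(pq)}=L^{E/(q+2)}$.

By \eqref{triv} the $L^\infty$ norm of the operator is $O(L^{(m+an)/2})$. Marcinkiewicz interpolation gives a strong bound at exponents slightly above $p$. Interpolation with $L^2$ brings it back to $p$, at the cost of an arbitrarily small power of $L$. Now sum over $L$. The last assertion follows by interpolating with the $L^\infty$ bound, because $\sigma$ is affine in $1/p$ and $\sigma(\infty)=(m+an)/2$.
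\end{proof}

\subsection{Reduction to a Broad Estimate}
Let $K_0$ be a large constant. Split $f=\sum f_\alpha$ by a smooth frequency partition into $O(K_0^d)$ pieces of diameter less than $1/K_0$, and choose $\omega_\alpha\in\supp\widehat{f_\alpha}$. Any ball of radius $10/K_0$ contains at most $A_0=A_0(d)$ of the $\omega_\alpha$. For a family $u=(u_\alpha)$ define, as in \cite{G18},
\[
\Br_Au(Z)=\min_{\#\mathcal S\le A}\ \max_{\alpha\notin\mathcal S}|u_\alpha(Z)| .
\]
The following are immediate:
\begin{equation}\label{Br}
\Br_{A+A'}(u+u')\le\Br_Au+\Br_{A'}u',\qquad
\Br_{A_0}u\le\max_{|\omega_\alpha-\omega_{\alpha'}|\ge10/K_0}|u_\alpha u_{\alpha'}|^{1/2}.
\end{equation}

\begin{theorem}\label{broad}
For every small $\ep>0$ there is $A=A(\ep)$ such that, for every $K_0$ and with $u_\alpha=U(t)f_\alpha$,
\[
\frac1T\int_T^{2T}\|\Br_Au\|_p^p\,dt\lesssim_{\ep,K_0}R^{C\ep}\Lambda(L,T)^{2/q}\|f\|_2^2\|f\|_\infty^{p-2}.
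\]
The exponent $C$ is independent of $\ep$ and $K_0$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{resc} from Theorem \ref{broad}]
Let $\mathcal N(L,T)$ be the best constant multiplying $\|f\|_2^2\|f\|_\infty^{p-2}$ in \eqref{mixed}, over all $\Psi\in\mathcal P$. We have
\[
|U(t)f|\le A\max|u_\alpha|+CK_0^d\Br_Au,\qquad \sum\|f_\alpha\|_2^2\lesssim\|f\|_2^2,\qquad\|f_\alpha\|_\infty\lesssim\|f\|_\infty .
\]
Parabolic rescaling about $\omega_\alpha$ preserves $\mathcal P$ and replaces $(L,T)$ by $(L/K_0,T/K_0^2)$. If $L<K_0$, the rescaled function is independent of $x$, so we may give it period $1$. Therefore
\[
\mathcal N(L,T)\le CA^p\mathcal N(\max\{1,L/K_0\},T/K_0^2)+C_{\ep,K_0}R^{C\ep}\Lambda(L,T)^{2/q},
\]
with $C$ independent of $K_0$. Iterate until $T\le K_0^2$, where $\mathcal N\lesssim_{K_0}1$, and use \eqref{Lam1} and \eqref{Lam2}. The accumulated factor is at most $(CA^p)^{\log R/\log K_0}$. This is at most $R^\ep$ if $K_0$ is chosen large after $A$.
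\end{proof}

\section{Wave Packet Decomposition and $L^2$ Estimates}\label{wp}

\subsection{Wave Packet Decomposition}
Let $I=[t_I,t_I+r]\subset[T,2T]$ with $r$ large. Choose a real $\varphi\in C_c^\infty((-1,1)^n)$ with $\sum_{l\in\Z^n}\varphi(\cdot-l)^2=1$. A \emph{packet} is a triple $\iota=(k,\theta,v)$ with $k\in L^{-1}\Z^m$, $\theta\in r^{-1/2}\Z^n$, $v\in\frac12r^{1/2}\Z^n$ and $|(k,\theta)|\le2$. Set
\[
\phi_\iota(z,t)=(r^{1/2}/2)^{n/2}e(k\cdot x)\int\varphi(r^{1/2}(\xi-\theta))\,e\big((y-v)\cdot\xi+(t-t_I)\Psi(k,\xi)\big)d\xi .
\]
These are exact solutions. By Fourier series in $\xi$, at each time they satisfy Bessel's inequality with constant $1$. If $\supp\widehat f\subset B(0,3/2)$, then $U(t)f=\sum c_\iota\phi_\iota$ with $c_\iota=\langle f,\phi_\iota(\cdot,0)\rangle$. Put $y_\iota(t)=v-(t-t_I)\nabla_\xi\Psi(k,\theta)$. Integration by parts gives, for all $t$ and $N$,
\begin{equation}\label{decay}
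|\phi_\iota(z,t)|\lesssim_Nr^{-n/4}\Big(1+\frac{|y-y_\iota(t)|}{r^{1/2}+|t-t_I|r^{-1/2}}\Big)^{-N}.
\end{equation}

\subsection{Localized $L^2$ Estimates}
At time $0$ the packets have width $O(B)$, where $B=Tr^{-1/2}$. Define
\[
M_r(f)=\sup_{y_0}B^{-n}\int_{\T_L^m\times B(y_0,B)}|f|^2,\qquad
\mathcal D(c)=\sup_{y_0}B^{-n}\sum_{|y_\iota(0)-y_0|\le B}|c_\iota|^2 .
\]
Covering large balls by small ones shows that $M_{r'}\lesssim M_r$ for $r'\le r$.

\begin{lemma}\label{dens}
If $c_\iota=\langle f,\phi_\iota(\cdot,0)\rangle$, then $\mathcal D(c)\lessapprox M_r(f)$. For every sequence $c$, $M_r(\sum c_\iota\phi_\iota(\cdot,0))\lessapprox\mathcal D(c)$.
\end{lemma}

\begin{proof}
Fix $y_0$ and $\eta>0$. In the first case split $f$ according to whether $|y-y_0|\le R^\eta B$. In the second split $c$ according to whether $|y_\iota(0)-y_0|\le R^\eta B$. Bessel's inequality, or its dual, handles the near part with a loss $R^{n\eta}$. Each $B$-ball contains $y_\iota(0)$ for only $R^{O(1)}$ packets. So \eqref{decay} shows that the far part is smaller than any power of $R$ times the right-hand side.
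\end{proof}

Fix a large $N_0$ and a Schwartz function $\chi$ with $\supp\widehat\chi\subset[-1,1]$ and $|\chi|\ge1$ on $[0,1]$. For a finitely supported sequence $c$ put
\begin{gather*}
w_\iota(y,t)=r^{-n/2}\Big(1+\frac{|y-y_\iota(t)|}{r^{1/2}}+\frac{|t-t_I|}r\Big)^{-N_0},\\
F[c]=\chi\Big(\frac{t-t_I}r\Big)\sum c_\iota\phi_\iota,\qquad V[c]=\sum|c_\iota|^2w_\iota .
\end{gather*}
Both $\int|F[c]|^2$ and $\int V[c]$ are $O(r\|c\|^2)$, where $\|c\|$ is the $\ell^2$ norm. By \eqref{decay} and Cauchy--Schwarz,
\begin{equation}\label{CS}
|F[c]|^2\lesssim JV[c]\quad\text{if $c$ involves only $J$ pairs }(k,\theta).
\end{equation}
Let $Q\subset\R^{n+1}$ be an $r^{1/2}$-cube. Multiply $F[c]$ by a band-limited Schwartz function adapted to $Q$, and use Plancherel's theorem and \eqref{CS} with $J=1$. This gives, for every $c$,
\begin{equation}\label{orth}
\int_{\T_L^m\times Q}|F[c]|^2\lesssim\int_QV[c].
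\end{equation}

\section{Refined Decoupling}\label{rd}

Let $\tau\subset\R^d$ be a dyadic cube of side $1/S\le1$ that meets $B(0,2)$, with center $\omega_\tau$. Put
\[
|Z|_\tau=|z+t\nabla\Psi(\omega_\tau)|/S+|t|/S^2 .
\]
A bounded function on $\M$ is \emph{adapted to $\tau$} if its Fourier transform is supported where
\[
|\omega-\omega_\tau|\lesssim S^{-1},\qquad|\omega_{d+1}-\Psi(\omega_\tau)-\nabla\Psi(\omega_\tau)\cdot(\omega-\omega_\tau)|\lesssim S^{-2}.
\]
A \emph{weight for $\tau$} is a positive function on $\M$ with $W(Z+Z')\le C(1+|Z'|_\tau)^NW(Z)$. We call $N$ its order. The constants are always uniform over the cubes considered, and implicit constants may depend on them. Sums, products and real powers of weights are weights. If $\tau'\subset\tau$ has side $1/S'$, then $|Z|_{\tau'}\lesssim(S/S')|Z|_\tau$, so a weight for $\tau'$ is also one for $\tau$. Write
\[
\cR_j(F,W)=\int_\M|F|^{2+4/j}W^{-2/j}.
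\]

The first lemma is a weighted form of \cite[Theorem 4.2]{GIOW}, and the proof follows their iteration.

\begin{lemma}\label{lin}
Let $1\le j\le d$ and $S\le R$. Let $\vt$ range over distinct cubes of side $1/S$ lying within $O(1/S)$ of an affine $j$-plane. If $F_\vt$ is adapted to $\vt$ and $W_\vt$ is a weight for $\vt$, then
\[
\cR_j\Big(\sum F_\vt,\sum W_\vt\Big)\lessapprox\sum\cR_j(F_\vt,W_\vt).
\]
\end{lemma}

\begin{proof}
Let $p=2+4/j$ and $K=S^\eta$. For a larger cube $\tau$, let $F_\tau$ and $W_\tau$ be the sums over $\vt\subset\tau$. Suppose that $\tau$ has side $\varsigma$ with $K^2/S\le\varsigma\le K^{-2}$, and let $\tau'$ run over its subcubes of side $\varsigma/K$. Let $\psi_Z$ be a Schwartz function adapted to the box
\[
Z+\{|z+t\nabla\Psi(\omega_\tau)|\le K^2/\varsigma,\ |t|\le K^2/\varsigma^2\},
\]
of modulus at least $1$ on it, and with Fourier support in the dual box. Then $F_{\tau'}\psi_Z$ has Fourier support of the type adapted to $\tau'$.

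On $\tau$, the phase differs from its quadratic Taylor polynomial by $O(\varsigma^3)=O(\varsigma^2K^{-2})$. An affine map therefore sends these supports into $O(1/K)$-caps of the $O(K^{-2})$-neighborhood of the standard paraboloid, lying over the $O(1/K)$-neighborhood of $\R^j\times\{0\}$. Freeze the other $d-j$ variables and apply Proposition \ref{BD}. By Minkowski's inequality and \eqref{radon}, for every $\eta'>0$,
\[
W_\tau(Z)^{1-p/2}\|F_\tau\psi_Z\|_{L^p(\R^{d+1})}^p\lesssim K^{\eta'}\sum_{\tau'}W_{\tau'}(Z)^{1-p/2}\|F_{\tau'}\psi_Z\|_{L^p(\R^{d+1})}^p .
\]
Since $K^2/\varsigma\le S$, all $|\cdot|_\vt$ with $\vt\subset\tau$ are bounded on the box centered at $0$. So the weights are essentially constant on each box and vary polynomially away from it. Integrating over $Z\in\M$ gives
\[
\cR_j(F_\tau,W_\tau)\lesssim K^{\eta'}\sum_{\tau'}\cR_j(F_{\tau'},W_{\tau'}).
\]
This step is used at most $1/\eta$ times. The $O(1)$ remaining steps at the two ends cost $K^{O(1)}$, by Cauchy--Schwarz and \eqref{radon}. As $\eta$ and $\eta'$ are arbitrary, the lemma follows.
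\end{proof}

For $\tau$ of side $1/S$ let $k_\tau=S^{-d-2}(1+|\cdot|_\tau)^{-N}$, with $N>d+1$. If $F\not\equiv0$ is adapted to $\tau$, then $|F|^2*k_\tau$ is a weight of order $N$, and $|F|^2\lesssim|F|^2*k_\tau$.

\begin{lemma}\label{bil}
Let $1\le S\le L$. For $i=1,2$ let $F^i=\sum_\vt F^i_\vt$, where the $\vt$ have side $1/S$ and $F^i_\vt$ is adapted to $\vt$. Assume that the centers of the two families are at distance at least $c_0-O(1/S)$, for a fixed $c_0>0$. Let $W^i_\vt$ be weights for $\vt$, and put $W^i=\sum_\vt W^i_\vt$ and $P^i=\sum_\vt|F^i_\vt|^2*k_\vt$. If $E\subset\M$ is a union of dyadic $S$-cubes and $p=2+4/(d+1)$, then
\[
\int_E|F^1F^2|^{p/2}\lessapprox\Big(\sum_{i,\vt}\cR_{d-1}(F^i_\vt,W^i_\vt)\Big)^{\frac{d-1}{d+1}}\Big(\int_E(P^1P^2W^1W^2)^{1/2}\Big)^{\frac2{d+1}}.
\]
\end{lemma}

\begin{proof}
We construct positive functions $\widetilde W^i$ such that
\begin{align}
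\cR_{d-1}(F^i,\widetilde W^i)&\lessapprox\sum_\vt\cR_{d-1}(F^i_\vt,W^i_\vt),\label{A}\\
\int_E|F^1F^2|(\widetilde W^1\widetilde W^2)^{1/2}&\lesssim\int_E(P^1P^2W^1W^2)^{1/2}.\label{B}
\end{align}
This is enough. Indeed, with $F=|F^1F^2|^{1/2}$ and $W=(\widetilde W^1\widetilde W^2)^{1/2}$,
\[
F^p=\big(F^{2+\frac4{d-1}}W^{-\frac2{d-1}}\big)^{\frac{d-1}{d+1}}\,(F^2W)^{\frac2{d+1}},
\]
so H\"older's and the Cauchy--Schwarz inequalities finish the proof. If $S$ is bounded, $\widetilde W^i=W^i$ works by \eqref{radon}. Assume from now on that $S$ is large.

\smallskip
\noindent\textit{(a) Construction of the weights.}
Fix a large integer $J$. Let $K=S^{1/J}$ and $s_l=K^l$ for $1\le l\le J$. Cubes of side $1/s_l$ are said to have level $l$. At a cost of $K^{O(1)}$, which is acceptable since $J$ is arbitrary, we may assume that $F^i$ is a sum over a single cube $\tau^i$ of level $1$. Put $v^i=-\nabla\Psi(\omega_{\tau^i})$. Then $|v^1-v^2|\sim1$. Let $\nu\in\R^{d+1}$ be the unit vector along $(v^1-v^2,0)$.

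We work with one $i$ at a time and suppress it. At level $J$ we have $W_\vt$ and $P_\vt=|F_\vt|^2*k_\vt$. Suppose that $W_{\tau'}$ and $P_{\tau'}$ are defined at level $l+1$, and choose $N_l$ large compared with their orders. For $\tau$ of level $l$, let $F_\tau=\sum_{\vt\subset\tau}F_\vt$ and use the exponent $N_l$ in $k_\tau$. Define
\begin{gather*}
P_\tau=|F_\tau|^2*k_\tau,\qquad
\overline P_\tau(Z)=\int_\R P_\tau(Z+\varsigma s_{l+1}\nu)(1+|\varsigma|)^{-N_l}d\varsigma,\\
W_\tau^+=\sum_{\tau'\subset\tau}W_{\tau'},\qquad W_\tau=W_\tau^+\,P_\tau/\overline P_\tau .
\end{gather*}
If $F_\tau\equiv0$, take $W_\tau=W^+_\tau$. In either case $W_\tau$ is a weight for $\tau$. Finally put $\widetilde W^i=W_{\tau^i}$.

Two facts will be used. First, $W_\tau^+$ and $\overline P_\tau$ change by a bounded factor under translation by $\varsigma s_{l+1}\nu$ with $|\varsigma|\lesssim1$. Second, $\overline P_\tau=|F_\tau|^2*\overline k_\tau$ for an even kernel $\overline k_\tau\geq0$ of bounded integral, and by the choice of $N_l$,
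\begin{equation}\label{kbar}
H*\overline k_\tau\lesssim H
\end{equation}
whenever $H$ is $P_{\tau'}$, or the power $-2/(d-1)$ of a sum of weights $W_{\tau'}$ with $\tau'\subset\tau$.

\smallskip
\noindent\textit{(b) Proof of \eqref{A}.}
Let $p_*=2+4/(d-1)$. Using $|F_\tau|^2\lesssim P_\tau$ and then averaging in the direction $\nu$,
\[
\cR_{d-1}(F_\tau,W_\tau)\lesssim\int P_\tau\big(\overline P_\tau/W_\tau^+\big)^{p_*/2-1}\lesssim\int\overline P_\tau^{\,p_*/2}(W_\tau^+)^{1-p_*/2}.
\]
Group the cubes $\tau'\subset\tau$ into slabs $\Sigma$, according to which interval of length $1/s_{l+1}$ contains $(\omega_{\tau'},0)\cdot\nu$. Let $F_\Sigma$ and $W_\Sigma$ be the corresponding sums. On each line parallel to $\nu$, the spectra of the $F_\Sigma$ lie in boundedly overlapping intervals of length $O(1/s_{l+1})$. Local orthogonality on such lines gives $\overline P_\tau\lesssim\sum_\Sigma|F_\Sigma|^2*\overline k_\tau$. By \eqref{radon}, Jensen's inequality and \eqref{kbar},
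\[
\cR_{d-1}(F_\tau,W_\tau)\lesssim\sum_\Sigma\int\big(|F_\Sigma|^{p_*}*\overline k_\tau\big)W_\Sigma^{1-p_*/2}\lesssim\sum_\Sigma\cR_{d-1}(F_\Sigma,W_\Sigma).
\]
Each slab lies within $O(1/s_{l+1})$ of a hyperplane. So Lemma \ref{lin} with $j=d-1$ shows that the last sum is $\lessapprox\sum_{\tau'}\cR_{d-1}(F_{\tau'},W_{\tau'})$. Repeating this $J-1$ times proves \eqref{A}.

\smallskip
\noindent\textit{(c) Proof of \eqref{B}.}
Let $P_l^i,\overline P{}_l^i,W_l^i$ be the sums over all cubes of level $l$ in $\tau^i$, and let $g_l^i=(P_l^iW_l^i)^{1/2}$. We claim that
\begin{equation}\label{infl}
\avg_{B(Z,Cs_{l+1})}g_l^1g_l^2\lesssim g_{l+1}^1g_{l+1}^2(Z).
\end{equation}
The definition of $W_\tau$ gives $\int_{|\varsigma|\lesssim1}W_l^i(Z+\varsigma s_{l+1}\nu)\,d\varsigma\lesssim W_{l+1}^i(Z)$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{row}
\int_{|\varsigma|\lesssim1}g_l^i(Z+\varsigma s_{l+1}\nu)\,d\varsigma\lesssim\big(\overline P{}_l^iW_{l+1}^i\big)^{1/2}(Z).
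\end{equation}
Put $\mathbf e^i=(v^i,1)$. For $\tau\subset\tau^i$ of level $l$ we have $|t\mathbf e^i|_\tau\lesssim|t|/s_{l+1}$. So for $|t_1|,|t_2|\le s_{l+1}$,
\[
g_l^1g_l^2(Z+t_1\mathbf e^1+t_2\mathbf e^2)\sim g_l^1\big(Z+t_2(\mathbf e^2-\mathbf e^1)\big)\,g_l^2\big(Z+t_1(\mathbf e^1-\mathbf e^2)\big).
\]
The vector $\mathbf e^1-\mathbf e^2$ is parallel to $\nu$ and has length $\sim1$. By Fubini's theorem and \eqref{row}, the average over $t_1,t_2$ is $\lesssim\prod_i(\overline P{}_l^iW_{l+1}^i)^{1/2}(Z)$.

Now average over a ball of radius $\sim s_{l+1}$, on which $W^i_{l+1}$ is essentially constant. Local orthogonality gives $\avg_{B(Z,Cs_{l+1})}|F_\tau|^2\lesssim\sum_{\tau'\subset\tau}P_{\tau'}(Z)$. Convolving with $\overline k_\tau$ and using \eqref{kbar}, we find that the average of $\overline P{}_l^i$ is $\lesssim P_{l+1}^i(Z)$. The Cauchy--Schwarz inequality yields \eqref{infl}.

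Iterating \eqref{infl} shows that $\avg_{B(Z,CS)}g_1^1g_1^2\lesssim g_J^1g_J^2(Z)$. The right side is essentially constant on $S$-cubes, and $|F^i|^2\lesssim P_1^i$. This proves \eqref{B}.
\end{proof}

We now specialize to wave packets.

\begin{theorem}\label{RD}
Let $X\subset\R^n\times I$ be a union of dyadic $r^{1/2}$-cubes, and let $r^{-1/2}\le\lambda\le1$. Let $c^1,c^2$ be finitely supported sequences whose frequencies $(k,\theta)$ are at mutual distance at least $c_0$. Suppose that $V[c^1]+V[c^2]\le\mu$ on $X$, and that $\int_Xw_\iota\lesssim\lambda r$ for every packet involved. Then, for every $q\ge n$,
\[
\int_{\T_L^m\times X}|F[c^1]F[c^2]|^{p/2}\lessapprox\big(\mu\,G(L,r,\lambda)\big)^{2/q}\,r\big(\|c^1\|^2+\|c^2\|^2\big).
\]
\end{theorem}

\begin{proof}
Let $c$ denote either sequence, with $F=F[c]$ and $V=V[c]$. By \eqref{orth},
\[
\int_{\T_L^m\times X}|F|^2\lesssim\lambda r\|c\|^2 .
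\]
The function $\log G$ is continuous and piecewise affine in $q$. Its breaks are at $d$ and $d+1$, and its slope beyond $d+1$ is $\frac12\log\lambda$. By H\"older's inequality and the $L^2$ bound, it is enough to treat $q=n,d,d+1$. At these points $G$ equals, respectively,
\[
L^m,\qquad (L^2/\rho)^{m/2}\kappa^{m/2},\qquad(L^2/\rho)^{m/2}\kappa^{(m-1)/2}\lambda .
\]

\smallskip
\noindent\textbf{1. The case $q=n$.}
Suppose that $c'$ involves a single $k$. Apply Lemma \ref{lin} with $j=n$, $S=r^{1/2}$ and the plane $\{k\}\times\R^n$, and then \eqref{CS}. This gives
\begin{equation}\label{onek}
\cR_n(F[c'],V[c'])\lessapprox r\|c'\|^2 .
\end{equation}
Split $c$ according to $k$. We have $|F|^2\lesssim L^m\sum|F_k|^2$ and $\int_{\T^m_L}|F|^2=\sum|F_k|^2$. So by \eqref{radon} and \eqref{onek},
\[
\int_{\T_L^m\times X}|F|^{2+4/n}\lesssim(L^m\mu)^{2/n}\int\Big(\sum_k|F_k|^2\Big)^{1+2/n}V^{-2/n}\lessapprox(L^m\mu)^{2/n}r\|c\|^2 .
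\]

\smallskip
\noindent\textbf{2. The intermediate scale.}
Let $S=\rho^{1/2}$. Split $c=\sum c_\vt$ according to the cube $\vt$ of side $1/S$ that contains $(k,\theta)$. Then $F_\vt=F[c_\vt]$ is adapted to $\vt$, and $V_\vt=V[c_\vt]$ is a weight for $\vt$. Put $\rho'=\max\{\rho,r^{1/2}\}$ and, for $N_1$ much larger than $N_0$,
\[
\|(y,t)\|_\vt=\frac{|y+t\nabla_\xi\Psi(\omega_\vt)|}{r^{1/2}}+\frac{|t|}{\rho'},\qquad
H_\vt=\sup_{Y\in X}(1+\|\cdot-Y\|_\vt)^{-N_1}.
\]
Then $H_\vt\le1$ is a weight for $\vt$. It equals $1$ on $X$ and is essentially constant on $r^{1/2}$-cubes. Since $X$ is a union of such cubes,
\[
H_\vt\lesssim r^{-(n+1)/2}\int_X(1+\|\cdot-Y\|_\vt)^{-N_1}dY .
\]
For a packet $\iota$ in $\vt$ we have $w_\iota(Y+Y')\lesssim(1+\|Y'\|_\vt)^{N_0}w_\iota(Y)$, because $\rho'/S\le r^{1/2}$ and $\rho'\le r$. Thus $\int H_\vt w_\iota\lesssim\rho'r^{-1/2}\int_Xw_\iota$. Combining this with $\int w_\iota\lesssim r$ and \eqref{orth},
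\begin{equation}\label{kap}
\int_\M|F_\vt|^2H_\vt\lesssim\kappa r\|c_\vt\|^2 .
\end{equation}

For $j\in\{d-1,d\}$ set $W_\vt=V_\vt H_\vt^{-j/2}$. Then $\sum W_\vt=V\le\mu$ on $X$. We claim that
\begin{equation}\label{top}
\cR_j(F_\vt,W_\vt)=\int|F_\vt|^2\big(|F_\vt|^2/V_\vt\big)^{2/j}H_\vt\lessapprox\big((L^2/\rho)^{m/2}\kappa^{(j-n)/2}\big)^{2/j}r\|c_\vt\|^2 .
\end{equation}
If $r\le L^2$, then $\kappa=1$, and \eqref{top} follows from \eqref{CS} with $J\lesssim(L^2/r)^{m/2}$. If $r>L^2$, then $\vt$ contains a single $k$. Since $j\ge n$, H\"older's inequality bounds the integral by
\[
\cR_n(F_\vt,V_\vt)^{n/j}\Big(\int|F_\vt|^2H_\vt\Big)^{1-n/j}.
\]
Now use \eqref{onek} and \eqref{kap}.

\smallskip
\noindent\textbf{3. The cases $q=d$ and $q=d+1$.}
For $q=d$ we have $\int_{\T_L^m\times X}|F|^p\le\mu^{2/d}\cR_d(F,\sum W_\vt)$. Lemma \ref{lin} and \eqref{top} with $j=d$ give the result.

For $q=d+1$ apply Lemma \ref{bil} with $E=\T_L^m\times X$. The first factor is bounded by \eqref{top} with $j=d-1$. For the second, take the exponent in $k_\vt$ large. Applying \eqref{orth} to translated cubes gives
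\[
\int_EP^i\lesssim\int_XV[c^i]\lesssim\lambda r\|c^i\|^2 .
\]
So the second integral is $\lesssim\mu\lambda r(\|c^1\|^2+\|c^2\|^2)$. The product of the two factors is the required bound.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{allp}}\label{pf}

\begin{proof}[Proof of Theorem \ref{broad}]
Fix $\ep$, $K_0$, $L$, $T$, $\Psi$ and the points $\omega_\alpha$. For a family $f=(f_\alpha)$ write $\|f\|^2=\sum\|f_\alpha\|_2^2$ and $M_r(f)=\max M_r(f_\alpha)$. Let $\mathcal C(r,A)$ be the least constant such that
\[
\int_I\|\Br_Au\|_p^p\,dt\le\mathcal C(r,A)\,T\Lambda^{2/q}\|f\|^2M_r(f)^{2/q}
\]
for all intervals $I\subset[T,2T]$ of length $r$ and all families with
\begin{equation}\label{supp}
\supp\widehat{f_\alpha}\subset B\big(\omega_\alpha,\,K_0^{-1}+2\sqrt n\,r^{-1/2}\big).
\end{equation}
By \eqref{triv}, $|u_\alpha|^2\lesssim L^mT^nM_r(f)$. Together with conservation of the $L^2$ norm and \eqref{Lam1}, this gives
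\begin{equation}\label{base}
\mathcal C(r,A)\lesssim r .
\end{equation}
This settles the theorem when $T\le R^\ep$ or $R$ is bounded. Otherwise we show that there is $A_1=A_1(\ep)$ such that, for $R^\ep\le r\le T$,
\begin{equation}\label{rec}
\mathcal C(r,A+A_1)\lessapprox r^{\ep^2}\mathcal C(r^{1-\ep},A)+R^{C\ep}.
\end{equation}

\medskip
\noindent\textbf{Step 1. Localization.}
Normalize $M_r(f)=1$ and expand each $u_\alpha$ into packets on $I$. From now on the label $\iota$ includes $\alpha$. Then $\|c\|\le\|f\|$, and $\mathcal D(c)\lessapprox1$ by Lemma \ref{dens}.

Tile $\R^n$ by cubes $\Box$ of side $r$. By \eqref{decay}, the packets with $\operatorname{dist}(v,\Box)>Cr$ contribute on $\Box\times I$ at most
\[
C_NR^{-N}\Big(\sum_\iota|c_\iota|^2(1+|y-v|/r)^{-n-1}\Big)^{1/2}.
\]
The $p$th power of this has integral $O(R^{C-N}\|c\|^2)$ over $\R^n\times I$. Each packet is close to only $O(1)$ cubes. We may therefore work on one $\Box$, keep only the $R^{O(1)}$ packets close to it, and prove the estimate with $\|c\|^2$ in place of $\|f\|^2$. Now $\|c\|\le R^C$, so pointwise errors $O(R^{-N}\|c\|)$ are negligible.

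Put $\Delta=R^{\ep^4}\le r^{\ep^3}$ and $\delta=\Delta r^{-1/2}$. Tile $\Box\times I$ by cubes $Q$ of side $\delta r$. Discard those on which $\int_{\T^m_L\times Q}(\Br_{A+A_1}u)^p$ is negligible. At the cost of a factor $O(\log R)$, keep a family $\mathcal Q$ on which these integrals are comparable.

\medskip
\noindent\textbf{Step 2. Two-ends reduction.}
Say that $\iota$ \emph{meets} $Q$ if $|y-y_\iota(t)|\le\delta r$ for some $(y,t)\in Q$. Otherwise $\phi_\iota$ is negligible on $Q$, and $w_\iota\le\Delta^{-N_0}$ there. Divide $I$ into intervals $I_j$ of length $r^{1-\ep}$. Let $n_j(\iota)$ be the number of cubes of $\mathcal Q$ over $I_j$ that $\iota$ meets. For $i\ge0$ put
\[
J_i(\iota)=\{j:\Delta^i\le n_j(\iota)<\Delta^{i+1}\}.
\]
Let $j\in J_i(\iota)$. Call $(\iota,j)$ \emph{concentrated} if $\#J_i(\iota)\le r^{\ep^2}$. Otherwise give it the \emph{class} $(i,i')$, where $\Delta^{i'}\le\#J_i(\iota)<\Delta^{i'+1}$. The number of values of $i$ and $i'$ is bounded in terms of $\ep$. Let $A_1$ be $A_0$ times such a bound for the number of classes.

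Let $u^j$ and $u^{j,i,i'}$ be the families formed by the packets for which $(\iota,j)$ is concentrated, or of class $(i,i')$, respectively. By \eqref{Br}, on the cubes of $\mathcal Q$ over $I_j$ and up to a negligible error,
\begin{equation}\label{split}
\Br_{A+A_1}u\le\Br_Au^j+\sum_{i,i'}\Br_{A_0}u^{j,i,i'}.
\end{equation}

The initial data $f^j$ of $u^j$ satisfy \eqref{supp} with $r^{1-\ep}$ in place of $r$. Lemma \ref{dens} gives $M_{r^{1-\ep}}(f^j)\lessapprox1$. Each packet is concentrated for $O_\ep(r^{\ep^2})$ values of $j$, so $\sum_j\|f^j\|^2\lesssim r^{\ep^2}\|c\|^2$. The first term in \eqref{split} therefore produces the first term in \eqref{rec}.

\medskip
\noindent\textbf{Step 3. Geometric estimate.}
Fix a class $(i,i')$. For each packet occurring in it, let $Y(\iota)$ consist of the cubes of $\mathcal Q$ that $\iota$ meets over the intervals $I_j$ with $j\in J_i(\iota)$. With $\lambda_0=\delta\Delta^{i+i'}$,
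\[
\lambda_0/\delta\le\#Y(\iota)\le\Delta^2\lambda_0/\delta,\qquad\delta\le\lambda_0\lesssim1 .
\]
Each $I_j$ carries at most the fraction $\Delta r^{-\ep^2}\le\delta^{\ep^2}$ of $Y(\iota)$.

Let $y_\Box$ be the center of $\Box$. The map
\[
(y,t)\mapsto\big(T(y-y_\Box)/t,\ T^2/t\big)
\]
is bi-Lipschitz near $\Box\times I$. It sends the line $y=y_\iota(t)$ to a line of slope $(y_\iota(0)-y_\Box)/T$. Rescale by $1/(Cr)$, and replace each $Q$ by the grid cube of side $C\delta$ containing the image of its center. This assignment is boundedly many-to-one. We obtain tubes with a $\lambda_0$-dense shading. Since $r\delta^{4\ep}\le r^{1-\ep}$, the shading is $(4\ep,\ep^2/2)$-two-ends.

If the directions of some tubes lie in one $\delta$-cap, their points $y_\iota(0)$ lie in a ball of radius $O(\delta T)=O(\Delta B)$. Since $\mathcal D(c)\lessapprox1$, the packets with $|c_\iota|\sim\varsigma$ form a $P$-parallel family with $P\varsigma^2\lessapprox(\Delta B)^n$. Apply Proposition \ref{geom} for each dyadic $\varsigma\ge R^{-C}$; the smaller coefficients contribute at most $1$ below. Put $\lambda=\min\{1,\Delta^2\lambda_0\}$ and note that $B^nr^{-n/2}=(T/r)^n$. We obtain
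\begin{equation}\label{mult}
r^{-n/2}\sum_{\iota:\,Q\in Y(\iota)}|c_\iota|^2\lesssim\mu:=R^{C\ep}(T/r)^n\Gamma(r,\lambda)
\end{equation}
for all but a fraction $O(\delta^{4\ep}\log R)$ of the cubes in $\mathcal Q$.

Thus at least half of the cubes satisfy \eqref{mult} for all classes simultaneously. By the choice of $\mathcal Q$, it suffices to integrate over their union $X$.

\medskip
\noindent\textbf{Step 4. The two-ends case.}
Fix a class and an index $j$, and let $X_j$ be the part of $X$ over $I_j$. Choose $N_0$ so large, in terms of $\ep$, that the tails $\Delta^{-N_0}$ are negligible. Then the packets of $u^{j,i,i'}$ satisfy $V\lesssim\mu$ on $X_j$, by \eqref{mult}. They also satisfy
\[
\int_{X_j}w_\iota\lesssim\min\{r,\ \delta r\,\#Y(\iota)\}\le\lambda r .
\]
Apply \eqref{Br}, and then Theorem \ref{RD} to each separated pair $\alpha,\alpha'$. Summing over the $O(r^\ep)$ values of $j$,
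\[
\sum_j\int_{\T_L^m\times X_j}(\Br_{A_0}u^{j,i,i'})^p\lessapprox R^{C\ep}\big((T/r)^n\,\Gamma\,G\big)^{2/q}r\|c\|^2\le R^{C\ep}\,T\Lambda^{2/q}\|c\|^2 .
\]
This proves \eqref{rec}.

\medskip
\noindent\textbf{Step 5. Iteration.}
Start from $r=T$ and apply \eqref{rec} until $r\le R^\ep$. The number of steps is bounded in terms of $\ep$, and this determines $A$. The factors $r^{\ep^2}$ have product at most $R^{\ep^2\sum_l(1-\ep)^l}=R^\ep$. With \eqref{base} we get $\mathcal C(T,A)\lesssim R^{C\ep}$. Since $M_T(f)\lesssim\max\|f_\alpha\|_\infty^2$, the theorem follows.
\end{proof}

Proposition \ref{resc} is now proved. Theorems \ref{main} and \ref{allp} follow from Lemma \ref{LP} and the bounds for $\Lambda(L,L^a)$ in Appendix \ref{app}.

\section{Proof of Theorem \ref{sharp}}\label{ex}

The example is the refocusing Dirichlet kernel familiar from periodic Strichartz estimates \cite{B93}. Choose a smooth, positive, nondecreasing function $\mathsf m$ on $(0,\infty)$ with $\mathsf m=1$ on $[1,2]$ and $\mathsf m(4\varrho)=4^{a-2}\mathsf m(\varrho)$. Set
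\[
\Phi(\omega)=\int_0^{|\omega|}2\varrho\,\mathsf m(\varrho)\,d\varrho .
\]
The eigenvalues of $\nabla^2\Phi$ are $2\mathsf m$ and $2\mathsf m+2\varrho\mathsf m'$, and $\Phi(4\omega)=4^a\Phi(\omega)$. So $\Phi$ is a phase of order $a$. If $N$ is a power of $4$, then $\Phi(\omega)=N^{a-2}|\omega|^2+\text{const}$ for $N\le|\omega|\le2N$.

Suppose that \eqref{LS} holds. Let $g$ be a trigonometric polynomial on $\T^d$ and let $\widehat\psi\in C_c^\infty(\R^n)$ be nonzero. Apply \eqref{LS} to $g(x,y)\psi(y/M)$ and let $M\to\infty$. To a single mode $e(\omega\cdot z)\psi(y/M)$, the propagator and the Bessel multiplier act as multiplication by their values at $\omega$, up to an error $O(M^{-1}(1+|y|/M)^{-2n})$. Hence
\begin{equation}\label{torus}
\|U_\Phi(t)g\|_{L^p(\T^d\times[0,1])}\lesssim\|g\|_{L^p_s(\T^d)} .
\end{equation}
Take a nonzero smooth $b\ge0$ supported in $\{1<|\omega|<2\}$, and let
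\[
g(z)=\sum_{\omega\in\Z^d}b(\omega/N)\,e\big(\omega\cdot z-|\omega|^2/N\big).
\]
By Poisson summation, $g(z)=N^d\sum_{l\in\Z^d}\int b(\xi)e\big(N((z+l)\cdot\xi-|\xi|^2)\big)d\xi$. Stationary phase bounds each integral by $CN^{-d/2}(1+|z+l|)^{-d-1}$. The same holds with the Bessel multiplier inserted, up to a factor $N^s$. So $\|g\|_{L^p_s}\lesssim N^{s+d/2}$.

On the other hand, $|U_\Phi(t)g(z)|\gtrsim N^d$ whenever $|z|\le c/N$ and $N^{a-2}t\in N^{-1}+\Z+[0,cN^{-2}]$. Since $a>2$, these times have measure $\gtrsim N^{-2}$ in $[0,1]$. Thus \eqref{torus} gives $N^{d-(d+2)/p}\lesssim N^{s+d/2}$ for arbitrarily large $N$. This means $s\ge\per(p)$.\qed

\appendix
\section{Optimization of the exponents}\label{app}

Write $T=L^a$, $r=L^b$ and $\lambda=L^{-h}$, so that $0\le b\le a$ and $0\le h\le b/2$. Put
\[
\beta(b)=(\min\{b,2\}-b/2)_+,\qquad h_1=\min\{h,\beta(b)\},\qquad h_2=h-h_1 .
\]
Then $\kappa=L^{-h_2}$. Also $\Gamma=L^g$, where $g=h/2$ if $n=1$, and $g=\min\{nh,\frac{(n-1)b+3h}4,\frac{nb}4\}$ if $n\ge2$. Therefore $\Lambda(L,L^a)=L^{\max E}$ with
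\[
E=(a-b)\Big(n-\frac q2\Big)+g+\frac m2(2-b)_++\frac{\min\{b,2\}}2(d-q)_+-\frac{q-n}2h_2-\zeta h_1 .
\]
We compare this with
\[
E_0:=m+an-\frac{aq}2=(q+2)\sigma(p),\qquad d-q=(q+2)\per(p).
\]
For $n\ge2$, the first two terms in $g$ are equal at $h_*=(n-1)b/(4n-3)$. Any affine function of $h$ that equals $nh_*$ at $h_*$ and has slope in $[3/4,n]$ is a convex combination of them, and so majorizes $g$.

\medskip
\noindent\emph{Theorem \ref{main}(i).}
Let $D=(n-1)^2/(3n-2)$ and $q=m+2n-D\ge d+1$. Here $b\le2$, $h_2=0$ and $\zeta=(n+1-D)/2$. The preceding remark gives $g\le bD/2+\zeta h$, and this also holds for $n=1$. Hence $E-E_0=g-bD/2-\zeta h\le0$.

\medskip
\noindent\emph{Theorem \ref{main}(ii) and Theorem \ref{allp}(a), (b).}
Let $n=1$, $a>2$ and $q\ge2$. The total coefficient of $h_2$ in $E$ is nonpositive, so
\[
E\le(a-b)\Big(1-\frac q2\Big)+\frac m2(2-b)_++\frac{\min\{b,2\}}2(d-q)_++\beta(b)\Big(\frac12-\zeta\Big)_+ .
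\]
The right side is piecewise affine in $b$, with breaks at $2$ and $4$. At $b=0$ it equals $E_0$. At $b=2$ it equals $(a-2)(1-q/2)+(m+3/2-q)_+$, which is at most $\max\{E_0,0\}$. For $\min\{a,4\}\le b\le a$ it is at most
\[
E_1:=(d-q)_++\beta(a)\big(\tfrac12-\zeta\big)_+=\max\big\{0,\ \beta(a)(m+\tfrac32-q),\ m+1-q+\tfrac12\beta(a)\big\}.
\]
So $E\le\max\{E_0,E_1\}$. Solving the three linear inequalities shows that $E_0\ge E_1$ exactly when $q\le q_0$. Since $q_0>2$, this proves Theorem \ref{main}(ii), which also covers $p\ge4$ in (a) and (b).

If $a\ge4$, then $E_1=(d-q)_+$, which gives (a). If $a<4$ and $m\le m_a$, then $2+2m/a\ge m+3/2$. So $E_1=0$ for $q\ge2+2m/a$, and $q_0=2+2m/a$. Thus $E_1\le\max\{E_0,0\}$ for all $q\geq2$, which gives (b).

\medskip
\noindent\emph{Theorem \ref{main}(iii).}
Write $q=q_0=n+\ell+\chi$, and note that $0\le\chi\le m$. The remark above and $g\le nb/4$ give
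\[
g\le\frac{b(n-\ell)}2+\frac\ell2\min\Big\{h,\frac{bn}{4n-2}\Big\}\le\frac{b(n-\ell)}2+\frac\ell2(h'+h_2),\qquad h'=\min\Big\{h_1,\frac{bn}{4n-2}\Big\}.
\]
We also have $\zeta\ge(q-d)_+/2$ and $q-d=\ell+\chi-m$. Substituting, $2(E-E_0)$ is at most
\[
\begin{array}{c|cc}
&q\ge d&q\le d\\\hline
b\le2&-(b-h')(m-\chi)&-(b-h')\ell\\
b>2&\chi(b-h')-m(2-h')&\chi(b-2)-\ell(2-h')
\end{array}
\]
The first row is nonpositive. In the second row $h'\le h_b$, where $h_b$ is defined like $h_a$. The quotients $(2-h')/(b-h')$ and $(2-h')/(b-2)$ decrease in $h'$. At $h'=h_b$ they decrease in $b$, as one checks on each affine piece of $h_b$. So the second row is nonpositive by the definition of $q_0$.

\medskip
\noindent\emph{Theorem \ref{allp}(c) and the last assertion.}
Let $a\ge4$ and $q\ge3n$. Using $g\le nh$,
\[
E\le(a-b)\Big(n-\frac q2\Big)+\frac m2(2-b)_++\frac{\min\{b,2\}}2(d-q)_++n\beta(b).
\]
At $b=0$ this is $E_0$. At $b=2$ it is at most $(d-q)_+$, because $(a-2)(q/2-n)\ge n$. The same bound holds for $b\ge4$, where $\beta(b)=0$. Hence $E\le\max\{E_0,(d-q)_+\}$, which is \eqref{sstar} for $2<p\le2+4/(3n)$. The case $p=2$ is trivial.

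If $a=4$ and $m\ge2n$, then at $q=3n$ we have $E_0=d-q=m-2n\ge0$. The last part of Lemma \ref{LP} then covers all larger $p$.

\end{document}
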